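# A reflection proof of the self-pairing theorem for tangle Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petkova and Vértesi proved that the Hochschild homology of the tangle Floer bimodule is the link Floer homology of the closure of the tangle together with its axis. Most of their proof is the identification of three absolute gradings. We replace that part by one symmetry argument: the difference between the Maslov grading and an explicit count of pairs of points is both preserved and negated by a reflection, so it vanishes. The argument also corrects one of the three grading formulas.

## 1. Introduction

Coefficients are in $\mathbb F_2$. Let $(Y,T,\gamma)$ be a closable strongly marked tangle in the sense of [PV2]. Thus $\partial Y$ consists of two spheres $\partial^0Y$ and $\partial^1Y$, the oriented tangle $T$ meets them in matching sequences of $n$ points, and $\gamma$ is a framed arc from $\partial^0Y$ to $\partial^1Y$ that misses $T$.

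Glue the two spheres together, and let $Y_0$ be the result of $0$-surgery on the closed-up framed arc. The link $T_0\subset Y_0$ consists of the closure of $T$ and the *axis*, which is the negatively oriented meridian of $\gamma$. For a tangle in $\mathbb R^2\times I$ we have $Y_0=S^3$, and strands running from $\partial^0$ to $\partial^1$ link the axis positively.

**Theorem.** *Let $\mathcal H$ be a diagram for $(Y,T,\gamma)$ with $2k$ basepoints, and let $\mathcal H^\circ$ be a diagram for $(Y_0,T_0)$ with $2k+4$ basepoints.*

**(a)** *There is an isomorphism $HH(\widetilde{CT}(\mathcal H))\cong\widetilde{HFK}(\mathcal H^\circ)$.*

**(b)** *Suppose that $T\subset\mathbb R^2\times I$ and that four basepoints of $\mathcal H^\circ$ lie on the axis. Let $a$ be the number of positively oriented points of $\partial^1T$, and let $l$ be the number of components of $T_0$. The isomorphism can be chosen to send each element $x$ of Maslov, Alexander and strands gradings $M(x),A(x),S(x)$ to a homogeneous element $y$ with*

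$$M(y)=M(x)+S(x)-a-1,\qquad A'(y)=A(x)+\frac{l-1}2,\qquad A_0(y)=S(x)-\frac{n+1}2 .$$

Here $S$ counts the occupied $\alpha$-arcs at $\partial^1$. The grading $A_0$ is the Alexander grading of the axis, centred at $0$, and $A'$ is the sum of the Alexander gradings of the other components. The Maslov grading has the integer normalization used in the proof in [PV2]; see (F1) below.

**Previous work.** This is the main theorem of Petkova and Vértesi [PV2, Theorems 1, 3.1 and 3.2], with one necessary correction. The arXiv version of [PV2] states $A'(y)=A(x)-S(x)+\frac l2+n-a-1$, which fails for a single straight strand (Section 5).

Theirs is the only proof I know. They obtain (a) by a short nice-diagram argument modelled on Lipshitz, Ozsváth and Thurston [LOT, Theorem 14]. The bulk of the work is (b), which takes four separate arguments:

1. an analysis of domains, using the bordered grading formula of [PV1, §11.2], for relative gradings at fixed $S$;
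2. a strand-exchange construction to compare different values of $S$;
3. handleslides and a holomorphic triangle, following [MOS] and [PV1, §6], for the absolute gradings of two special generators;
4. a $\mathrm{Spin}^c$ formula for $A_0$.

**What is new.** Proposition 2 replaces all four arguments. It is a closed formula for the absolute Maslov grading of every generator, with the basepoints allowed to vary. Its proof compares three points and then applies a reflection. All three grading formulas follow by substitution.

The count in Proposition 2 is modelled on the grid formula of [MOST]. For grids, it is standard to deduce mirror duality from the formula by reflecting the grid. We go the other way and deduce the formula from duality.

For (a) we keep the argument of [LOT, PV2] and claim no novelty; it is written out in Section 3. No result of [PV2] is assumed.

## 2. Background

### Closed diagrams

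The Heegaard surface is oriented as the boundary of the $\alpha$-handlebody, and links run from $O$ to $X$ in that handlebody. A domain $B$ from $x$ to $y$ satisfies $\partial(\partial B\cap\boldsymbol\alpha)=y-x$. So if the $\alpha$-curves are horizontal, a rectangle from $x$ to $y$ has $x$ at its lower left and upper right corners.

Let $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$ be a diagram for $S^3$. A *basepoint system* is a set $W\subset\Sigma\setminus(\boldsymbol\alpha\cup\boldsymbol\beta)$ with one point in each component of $\Sigma\setminus\boldsymbol\alpha$ and one in each component of $\Sigma\setminus\boldsymbol\beta$. Put $m=|W|$.

The diagram is *admissible* if no nonzero linear combination $P\ge0$ of these components has total multiplicity $n_W(P)=0$. Since $n_W(P)$ is the sum of the coefficients, admissibility does not depend on $W$. We use two standard facts about admissible diagrams [OS1, §2; OS2; MOS, §2].

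**(F1)** The Maslov grading satisfies $M_W(x)-M_W(y)=\mu(B)-2n_W(B)$. An embedded rectangle with no point of $x$ in its interior has $\mu=1$. The complex counting disks that avoid $W$ has homology $H_*(T^{m-1})$, and $M_W$ is normalized to put this in degrees $1-m,\dots,0$. Reversing the orientation of $\Sigma$ dualizes the complex, and therefore replaces $M_W$ by $-M_W-(m-1)$.

**(F2)** Two basepoint systems $\mathbb O,\mathbb X$ define a link $L$, say with $l$ components. The complex counting disks that avoid both has homology $\widehat{HFL}(L)\otimes V^{\otimes(m-l)}$. There is one factor $V$ for each extra pair of basepoints on a component $L_i$, with generators in $(M,A_i)$-degrees $(0,0)$ and $(-1,-1)$. The group $\widehat{HFL}(L)$ is nonzero, and its ranks are symmetric under negating the Alexander multigrading. We have $A_i(x)-A_i(y)=n_{\mathbb X_i}(B)-n_{\mathbb O_i}(B)$, and the total grading $A_L=\sum A_i$ satisfies

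$$2A_L=M_{\mathbb O}-M_{\mathbb X}-(m-l).$$

The centred grading $A_0$ of the Theorem is $\frac12$ more than the axis grading in this convention.

For links in arbitrary closed manifolds we need one more fact.

**(F3)** The dimension of $\widetilde{HFK}$ depends only on the link and the number of basepoints, and it doubles with each extra pair [OS2, MOS, J]. A diagram is *nice* if every region without a basepoint is a bigon or a rectangle. A nice diagram is admissible [LMW, §3], and its differential counts empty embedded bigons and rectangles [SW].

### Tangle diagrams

We use the following foundations from [PV1] and [LOT]. They are also inputs to the proof in [PV2].

**(T1) Diagrams** [PV1, §8]. The surface $\Sigma$ of $\mathcal H$ has a left and a right boundary circle. Each carries the ends of $n+1$ nested $\alpha$-arcs. Two arcs $z_1,z_2$, disjoint from the curves, join the two circles. They cut each circle into two intervals, each containing one end of every $\alpha$-arc on that side. The component of $\Sigma\setminus\boldsymbol\alpha$ between two consecutive arcs contains a basepoint and misses the opposite circle.

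Cutting $Y$ along $\Sigma$ and along the disks and half-disks bounded by the curves leaves balls. Three of these are adjacent to $z_1\cup z_2$. Shrunk slightly and joined along the $z_i$, they form a tubular neighbourhood of $\gamma$, whose boundary tube meets $\Sigma$ in four arcs parallel to the framing. Each other ball contains one trivial arc of $T$.

**(T2) Invariance** [PV1, §§10–11]. Up to homotopy equivalence, $\widetilde{CT}(\mathcal H)$ depends only on the tangle and on $k$. Increasing $k$ by one tensors it with a two-dimensional space. For $T\subset\mathbb R^2\times I$ this holds with gradings, and that space has $(M,A,S)$-degrees $(0,0,0)$ and $(-1,-1,0)$.

**(T3) Nice diagrams** [PV1, §12]. Every tangle has a diagram in which each region containing no basepoint and no $z_i$ is a bigon or a rectangle. Its bimodule $N$ is bounded, $\delta^1_j=0$ for $j>2$, and $\delta^1_2$ has only idempotent outputs.

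A *half-rectangle* is a rectangle with one side a chord $\rho$ in $\partial\Sigma$. We also write $\rho$ for the corresponding algebra element with one moving strand. Then:

- $\delta^1_1(x)$ has a term $1\otimes y$ for each empty interior bigon or rectangle from $x$ to $y$, and a term $\rho\otimes y$ for each empty left half-rectangle from $x$ to $y$ with chord $\rho$.
- $\delta^1_2(x\otimes\rho)$ has a term $1\otimes y$ for each empty right half-rectangle from $x$ to $y$ with chord $\rho$.

**(T4) Hochschild homology** [LOT, §2.3.5]. For such a bimodule, $HH(N)$ is the homology of a complex $N^\circ$, with the gradings inherited from $N$. It is spanned by the generators whose two idempotents agree, that is, those occupying exactly one of the $i$th left and $i$th right arcs for every $i$. The differential of $x$ has two parts. The first consists of the idempotent terms of $\delta^1_1(x)$. The second is the sum of $\delta^1_2(y\otimes\rho)$ over the remaining terms $\rho\otimes y$ of $\delta^1_1(x)$.

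By (T2), (F2) and (F3), an extra pair of basepoints multiplies both sides of the Theorem by the same factor. This factor is $2$ for dimensions, and $1+q^{-1}t^{-1}$ for Poincaré polynomials, where $q$ records $M$ and $t$ records $A$ or $A'$. So it suffices to prove each part for one pair of diagrams. This is our only use of (T2).

## 3. The isomorphism

Take $\mathcal H$ nice and glue its two boundary circles together. Cut along the two closed-up curves $z_i$, and cap the four resulting circles with disks, each containing a new basepoint. Call the result $\mathcal H^\circ$, with surface $\Sigma^\circ$.

By (T1), the four circles are framing curves on the tube around the closed-up $\gamma$. The caps are therefore meridian disks of the surgery solid torus. They cut it into four balls, lying alternately on the $\alpha$ and $\beta$ sides. So $\mathcal H^\circ$ is a diagram for $Y_0$. The new basepoints, labelled $O$ and $X$ alternately, describe the core of the surgery torus, which is isotopic to the axis. Thus $\mathcal H^\circ$ represents $(Y_0,T_0)$.

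**Proposition 1.** $N^\circ=\widetilde{CFK}(\mathcal H^\circ)$ *as chain complexes.*

*Proof.* The generators agree by (T4). Call the two intervals of $\partial\Sigma$ that survive in $\Sigma^\circ$ the *seam*. Rectangular regions glue in pairs along the seam, so $\mathcal H^\circ$ is nice and its differential counts empty bigons and rectangles. Those that miss the seam give the first part of the differential in (T4).

Let $P$ be one that meets the seam. The seam misses $\boldsymbol\beta$, and each of its intervals meets each $\alpha$-circle at most once. So the seam crosses $P$ in chords joining two different $\alpha$-circles, and $P$ is a rectangle. There is only one chord. Otherwise the part of $P$ between two consecutive chords would contain a whole component of $\Sigma\setminus\boldsymbol\alpha$ between consecutive arcs, and hence a basepoint. Thus $P$ is the union of a left and a right half-rectangle with the same chord.

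Conversely, a half-rectangle avoiding the basepoints and the $z_i$ has Euler measure zero. It is therefore a grid of rectangular regions whose rows start on its chord, and it lies between $\alpha$-arcs of its own side. By (T1), left and right half-rectangles are then disjoint in $\Sigma$. So two with the same chord glue to an embedded rectangle, which is empty exactly when both halves are. These pairs give the second part of the differential. ∎

This proves (a).

## 4. The gradings

### 4.1. The plumbing diagram

Let $T\subset\mathbb R^2\times I$, cut into $r$ elementary tangles. We take $\mathcal H$ to be the associated plumbing of grids, which is nice. We recall its description from [PV1, §§3–4] and [PV3, §2.2].

For each $j=0,\dots,2r$ there is a family of parallel curves with *heights* $0,\dots,n_j$, where $n_0=n_{2r}=n$. They are $\alpha$-curves for even $j$ and $\beta$-curves for odd $j$. Families $j-1$ and $j$ meet in a grid

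$$G_j=[-\tfrac12,n_{j-1}+\tfrac12]\times[-\tfrac12,n_j+\tfrac12].$$

Points of generators have integer coordinates. The basepoints $\mathbb O$ and $\mathbb X$ of $\mathcal H$ have coordinates in $\mathbb Z+\frac12$. The last grid $G_{2r}$ contains $a$ points of $\mathbb O$, $n-a$ points of $\mathbb X$, and $S(x)$ points of a generator $x$.

Two points $(u,v)$ and $(u',v')$ of the same grid *cross* if $(u-u')(v-v')<0$; this means that the corresponding strands cross. Put $\chi(e,f)=(-1)^j$ if $e$ and $f$ cross in $G_j$, and $\chi(e,f)=0$ otherwise. Give points of generators the weight $\sigma=1$ and basepoints the weight $\sigma=-1$. For $w=\mathbb O$ or $\mathbb X$, set

$$g_w(x)=\sum_{\{e,f\}\subset x\cup w}\sigma(e)\sigma(f)\chi(e,f)\;-\;\#\{\text{points of }w\text{ in odd grids}\}.$$

In this notation, the definition of the tangle gradings [PV1, §3.4; PV3, §2.2.1] reads

$$M=g_{\mathbb O},\qquad 2A=g_{\mathbb O}-g_{\mathbb X}-k.\tag{1}$$

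In $\mathcal H^\circ$ the families $0$ and $2r$ are joined, so we read indices modulo $2r$. Each annulus between consecutive parallel circles contains one $O$ and one $X$. Hence the $n_j$ with $j$ even sum to $k$.

For even $j$, draw $G_{j+1}$ and $G_j$ side by side as a *strip* $R_j$. The $\alpha$-curves are horizontal, at their heights. The $\beta$-heights increase from each end towards the middle.

```
 D'--------------D--------------D'
 |   odd grid    |   even grid   |      ↑
 |    G_{j+1}    |      G_j      |   α-height
 D---------------D'--------------D
    β-height →       ← β-height
```

To recover $\Sigma^\circ$, glue the left edge of each strip to its right edge. Then glue each odd grid $G_i$ to $G_{i+1}$, top edge to top edge and bottom edge to bottom edge, matching $\beta$-heights. The page has the orientation of $\Sigma^\circ$: as in [PV1], rectangles remove crossings in even grids and create them in odd grids.

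The corners of the grids become four points of $\Sigma^\circ$, which are the new basepoints. They form the two pairs $D$ and $D'$ shown in the figure. Take $D$ to be $O$s and $D'$ to be $X$s. Then the axis runs clockwise around $G_{2r}$, and the link passes into the page at each $O$. The $a$ positively oriented strands therefore link the axis positively, as required.

### 4.2. The reflection argument

A *configuration* is a generator $x$ of $\mathcal H^\circ$ together with any basepoint system $W$, drawn in the strips as follows. The strip $R_j$ has one point at each height $0,\frac12,1,\dots,n_j$. The strip $R_0$ has two more, at heights $-\frac12$ and $n+\frac12$, and these are counted in $R_0$ only. The points at integer heights form $x$, and the others form $W$. A point on the vertical edge of a strip is drawn on the left.

For $w=\mathbb O$ or $\mathbb X$, both $(x,w\cup D)$ and $(x,w\cup D')$ are configurations. In any configuration, no two points of a strip lie on the same vertical line. This is because $x$ has one point on each $\beta$-circle and $W$ has one in each component of $\Sigma^\circ\setminus\boldsymbol\beta$.

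Define

$$F(x,W)=\sum\sigma(e)\sigma(f),$$

where the sum is over pairs of points in the same strip with $f$ above and to the right of $e$. Below, $[\,\cdot\,]$ is $1$ for a true statement and $0$ for a false one.

**Proposition 2.** *Every configuration satisfies $M_W(x)=F(x,W)$.*

*Proof.* Put $E(x,W)=M_W(x)-F(x,W)$.

**Step 1: swaps preserve $E$.** Let $p,c,q$ be the points of one strip at heights $h-\frac12,\ h,\ h+\frac12$. A *swap* exchanges the heights of $p$ and $q$ by moving them vertically to points $p'$ and $q'$. The result is again a configuration.

Let $J$ be the arc of the horizontal circle at height $h$ that runs rightwards from the column of $p$ to the column of $q$, wrapping around if necessary. The inverse swap has the complementary arc, so we may assume $c\in J$. We show that the swap then raises both $F$ and the Maslov grading by $1$.

Write $<$ for "to the left of". In $F$, only the three pairs among $p,c,q$ are affected. Their contribution changes from

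$$[p<q]-[p<c]-[c<q]\qquad\text{to}\qquad[q<p]-[c<p]-[q<c].$$

Since $c\in J$, the order is $p<c<q$, or $c<q<p$, or $q<p<c$. In each case the contribution changes from $-1$ to $0$.

*Suppose $p,q\in x$,* and let $x'$ be the new generator. The rectangle along $J$ between heights $h\pm\frac12$ goes from $x$ to $x'$. Its interior contains no point of $x$ and exactly one basepoint, namely $c$. By (F1), $M_W(x)-M_W(x')=1-2$, as claimed.

*Suppose $p,q\in W$,* and let $W'$ be the new basepoint system. Put $\Delta=M_{W'}-M_W$, a function on all generators. We must show that $\Delta(x)=1$.

Let $B$ be a domain from $x$ to any generator $y$. On the $\alpha$-circle at height $h$, its boundary is a path from $c$ to a point of $y$. Counted with sign, this path enters $J$ at the left end $n_{p'}(B)-n_p(B)$ times and leaves at the right end $n_q(B)-n_{q'}(B)$ times. Hence

$$n_{W'}(B)-n_W(B)=[\,y\text{ meets }J\,]-1.$$

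By (F1), it follows that

$$\Delta(y)\in\{\Delta(x),\ \Delta(x)-2\}\quad\text{for every generator }y.\tag{2}$$

Now regard $W'$ as $O$s and $W$ as $X$s, displacing their common points slightly. The resulting link $L$ has $m-1$ components: one for each of the $m-2$ common points, and one through $p,q,p',q'$. By (F2), $\Delta=2A_L+1$, and the homology is $\widehat{HFL}(L)\otimes V$. So the values of $\Delta$ on this homology are the numbers $2d\pm1$, where $d$ ranges over the total Alexander degrees of $\widehat{HFL}(L)$.

This set of values is symmetric about $0$ and has at least two elements. By (2) it equals $\{\Delta(x),\Delta(x)-2\}$. Therefore $\Delta(x)=1$.

**Step 2: reflection negates $E$.** Let $\tau$ reflect every strip in its horizontal midline. This respects the gluings, so $\tau$ is an orientation-reversing homeomorphism of $\Sigma^\circ$ preserving $\boldsymbol\alpha$ and $\boldsymbol\beta$. It takes configurations to configurations. Since $|W|=k+2$, (F1) gives

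$$M_W(x)+M_{\tau W}(\tau x)=-(k+1).$$

Each pair of points in a strip is counted in exactly one of $F(x,W)$ and $F(\tau x,\tau W)$. If a strip has $b$ points of one sign and $b+1$ of the other, its pairs have total weight

$$\binom b2+\binom{b+1}2-b(b+1)=-b.$$

Here $b=n_j$ for $j\ne0$, and $b=n+1$ for $j=0$. So we also have

$$F(x,W)+F(\tau x,\tau W)=-(k+1).$$

Hence $E(\tau x,\tau W)=-E(x,W)$.

**Conclusion.** In each strip, $\tau$ permutes the integer heights among themselves and the other heights among themselves. Its effect on a configuration is therefore a sequence of swaps. By Step 1, $E(\tau x,\tau W)=E(x,W)$. Thus $E=0$. ∎

### 4.3. Reading off the gradings

**Corollary 3.** *Let $w=\mathbb O$ or $\mathbb X$, and put $s=S(x)-|w\cap G_{2r}|$. Then*

$$M_{w\cup D}(x)=g_w(x)+s-1,\qquad M_{w\cup D'}(x)=g_w(x)-s.$$

*Proof.* We evaluate $F$. First let $e,f\in x\cup w$ lie in one strip, with $f$ above $e$. From the figure,

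$$[e<f]=\chi(e,f)+[\,e\text{ lies in the odd grid}\,].$$

Multiply by $\sigma(e)\sigma(f)$ and sum. The weights of the points of $x\cup w$ in a strip alternate and end with $+1$ at the top. So the weights above $e$ sum to $0$ if $e\in x$, and to $1$ if $e\in w$. The pairs within $x\cup w$ therefore contribute exactly $g_w(x)$.

It remains to count the pairs involving the two extra points of $R_0$. In that strip, the weights of $x\cup w$ sum to $s$ in the right half and to $1-s$ in the left half.

For $D$, the bottom left point contributes $-1$ with $x\cup w$, the top middle point contributes $-(1-s)$, and the two together contribute $+1$. The total is $s-1$.

For $D'$, the bottom middle point contributes $-s$ and the top left point contributes nothing. ∎

*Proof of (b).* We check the formulas on each generator of the complex in Proposition 1. We have $s=S-a$ for $w=\mathbb O$, and $s=S-n+a$ for $w=\mathbb X$. By Corollary 3 and (1), the Maslov grading of $\mathcal H^\circ$ is

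$$M_{\mathbb O\cup D}=M+S-a-1.$$

The total Alexander grading of $\mathcal H^\circ$ is $A'+A_0-\frac12$. So (F2), Corollary 3 and (1) give

$$2(A'+A_0)=M_{\mathbb O\cup D}-M_{\mathbb X\cup D'}-(k+1-l)=2A+(l-1)+(2S-n-1).$$

Now exchange $D$ and $D'$, which reverses the axis. This leaves the complex and the relative grading $A'$ unchanged, and negates the relative grading $A_0$. The absolute gradings are fixed by the symmetry in (F2), so it preserves $A'$ and negates $A_0$. Hence

$$2(A'-A_0)=M_{\mathbb O\cup D'}-M_{\mathbb X\cup D}-(k+1-l)=2A+(l-1)-(2S-n-1).$$

Adding and subtracting gives $A'=A+\frac{l-1}2$ and $A_0=S-\frac{n+1}2$. ∎

## 5. Why the correction is needed

Let $T$ be one positively oriented straight strand, with $r=k=n=a=1$. There are eight generators. The link $T_0$ is a Hopf link, so $\widetilde{HFK}(\mathcal H^\circ)$ has dimension $4\cdot2=8$ and the differential vanishes. By (1), the Poincaré polynomial of the Hochschild homology is

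$$\sum q^{M}t^{A}u^{S}=(1+q^{-1}t^{-1})(1+u)^2 .$$

Thus $A-S$ takes four values, whereas $A'$ takes only the values $\pm\frac12$. No formula of the form $A'=A-S+\text{constant}$ can hold.

The Theorem instead gives

$$\sum q^Mt^{A'}u^{A_0}=t^{1/2}u\,(1+q^{-1}t^{-1})(1+q^{-1}u^{-1})^2 .$$

This is the polynomial of the positive Hopf link with one extra pair of basepoints on the axis.

The slip in [PV2] is in the comparison of adjacent values of $S$. Two generators joined by a region containing one $X$ of the axis and no other basepoint are assigned the same total Alexander grading. In fact they have the same $A'$, and their total gradings differ by one. The application in [PV2] to faithfulness of the braid group action is unaffected, since it needs only that the change of gradings is determined by $n$, $a$ and $l$.

## References

- **[J]** A. Juhász, *The sutured Floer homology polytope and taut depth-one foliations*, Geom. Topol. 14 (2010), 1303–1354.
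- **[LMW]** R. Lipshitz, C. Manolescu, J. Wang, *Combinatorial cobordism maps in hat Heegaard Floer theory*, Duke Math. J. 145 (2008), 207–247.
- **[LOT]** R. Lipshitz, P. Ozsváth, D. Thurston, *Bimodules in bordered Heegaard Floer homology*, Geom. Topol. 19 (2015), 525–724.
- **[MOS]** C. Manolescu, P. Ozsváth, S. Sarkar, *A combinatorial description of knot Floer homology*, Ann. of Math. 169 (2009), 633–660.
- **[MOST]** C. Manolescu, P. Ozsváth, Z. Szabó, D. Thurston, *On combinatorial link Floer homology*, Geom. Topol. 11 (2007), 2339–2412.
- **[OS1]** P. Ozsváth, Z. Szabó, *Holomorphic disks and three-manifold invariants: properties and applications*, Ann. of Math. 159 (2004), 1159–1245.
- **[OS2]** P. Ozsváth, Z. Szabó, *Holomorphic disks, link invariants and the multi-variable Alexander polynomial*, Algebr. Geom. Topol. 8 (2008), 615–692.
- **[PV1]** I. Petkova, V. Vértesi, *Combinatorial tangle Floer homology*, Geom. Topol. 20 (2016), 3219–3332; arXiv:1410.2161.
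- **[PV2]** I. Petkova, V. Vértesi, *A self-pairing theorem for tangle Floer homology*, Algebr. Geom. Topol. 16 (2016), 2127–2141; arXiv:1503.06374.
- **[PV3]** I. Petkova, V. Vértesi, *An introduction to tangle Floer homology*, arXiv:1604.08430.
- **[SW]** S. Sarkar, J. Wang, *An algorithm for computing some Heegaard Floer homologies*, Ann. of Math. 171 (2010), 1213–1236.
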